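\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotic symmetry without positivity\\ for nonautonomous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded nonnegative solutions of the Dirichlet problem for
$u_t=\Delta u+f(t,x,u,\nabla u)+h(x,t)$ on a bounded domain which is symmetric and convex in $x_1$. Here $f$ is independent of $x_1$ and even in $u_{x_1}$, while $h$ is a nonsymmetric term decaying in time. F\"oldes and Pol\'a\v cik proved that such solutions are asymptotically symmetric if $f$ does not depend on $t$. We prove this for arbitrary time dependence, provided $h$ vanishes or decays at an explicit exponential rate. If $f$ is independent of $\nabla u$, the rate is twice its Lipschitz constant, and an example shows that it is optimal. If $f$ is uniformly recurrent in time, for instance periodic or almost periodic, no rate is needed. Nothing is assumed about the positivity of limit profiles or the regularity of the domain. Under regularity hypotheses, the symmetry theorem extends to fully nonlinear equations.
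\end{abstract}

\section{Introduction}

This paper is about bounded nonnegative solutions of
\begin{equation}\label{main}
\begin{aligned}
u_t&=\Delta u+f(t,x,u,\nabla u)+h(x,t),&\quad&(x,t)\in\Om\times(0,\infty),\\
u&=0,&&(x,t)\in\partial\Om\times(0,\infty).
\end{aligned}
\end{equation}
The bounded domain $\Om\subset\R^N$ is symmetric about $H_0=\{x_1=0\}$ and convex in $x_1$. For $h\equiv0$ the equation is invariant under reflections in all hyperplanes parallel to $H_0$, and $h(\cdot,t)\to0$ as $t\to\infty$. We ask whether $u(\cdot,t)$ must become even in $x_1$ as $t\to\infty$.

We first recall what is known. Positive steady states are even, and decreasing in $x_1>0$ \cite{GNN,BN}. Nonnegative steady states can have interior zeros and then are not monotone, but Pol\'a\v cik \cite{P2} showed that they are still even. For time-dependent equations, asymptotic symmetry goes back to Hess and Pol\'a\v cik \cite{HP}, Babin \cite{B}, and Babin and Sell \cite{BS}. Pol\'a\v cik \cite{P1} proved it for fully nonlinear equations with $h\equiv0$, assuming that one limit profile is strictly positive. Without that assumption he obtained symmetry in a part of $\Om$, about a hyperplane which may differ from $H_0$. Other sufficient conditions, and nonsymmetric perturbations including exponentially small ones, are treated in \cite{F1,F2,FP0}. For nonlocal equations see \cite{JW,CS}, where symmetry comes together with monotonicity.

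The closest result to ours is that of F\"oldes and Pol\'a\v cik \cite{FP}. They dispensed with positivity when $f$ is independent of $t$, under two additional conditions on $\Om$. Their proof shows that a nonmonotone limit profile is one of finitely many equilibria. This reduction is not available when $f$ depends on $t$.

We prove that the conclusion nevertheless holds. If $h\equiv0$, every bounded nonnegative solution of \eqref{main} is asymptotically symmetric, however $f$ depends on time. The same is true if $h=O(e^{-\ga_*t})$ for an explicit $\ga_*$, and for every decaying $h$ if $f$ is uniformly recurrent. The last case contains the asymptotic symmetry theorem of \cite{FP}. An example shows that for general $f$ a rate is necessary.

Here is the idea of the proof. Let $Z$ be a limit of time shifts of $u$. If the hyperplane moving from the right stops before reaching $H_0$, we show that $Z$ is symmetric about it on some cap of $\Om$, for all times. Then $Z$ has zero Cauchy data on a piece of $\partial\Om$. If the hyperplane moving from the left stops on the mirror image of that cap, unique continuation makes $Z$ even. The difficulty is that the two hyperplanes might stop in unrelated parts of $\Om$. In that case we first pass to a limit of $Z$ as $t\to\infty$ in which the left hyperplane has moved beyond the mirror cap. We then take finitely many limits as $t\to-\infty$ and arrive at an even function, which is a contradiction. Since $Z$ may decay, all these limits have to be renormalized.

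Several ingredients are borrowed. The use of sets of small measure comes from \cite{BN}, and the persistence of positivity in Lemmas \ref{forward} and \ref{trap} adapts a theorem of \cite{P1}. Removing symmetric nodal domains and moving the hyperplane further is the method of \cite{P2}. Zero Cauchy data were used for uniqueness and finiteness in \cite{P3,FP}. The functional $\La$ comes from \cite{HP,FP}, and solutions emanating from zero are renormalized in \cite{FP}.

Section \ref{results} states the results. Section \ref{linear} collects linear estimates and their consequences for reflections, and Section \ref{limits} contains the argument just outlined. The theorems are proved in Sections \ref{pf1}--\ref{pf3}.

\section{Main results}\label{results}

Our standing hypotheses are the following.
\begin{itemize}
\item[(D)] $\Om\subset\R^N$ is a bounded domain, symmetric about $H_0$ and convex in $x_1$.
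\item[(F1)] $f$ is continuous on $\R\times\Om\times[0,\infty)\times\R^N$, $f(t,x,0,0)$ is bounded, and for some $\be_0>0$, $\be_1\ge0$,
\[|f(t,x,u,p)-f(t,x,\bar u,\bar p)|\le\be_0|u-\bar u|+\be_1|p-\bar p|.\]
\item[(F2)] $f$ is independent of $x_1$ and even in $p_1$.
\item[(H)] $h$ is bounded and measurable, and $\|h(\cdot,t)\|\to0$ as $t\to\infty$.
\end{itemize}
Throughout, $\|\cdot\|$ is the supremum norm in $x$. We also require \emph{one} of the next two conditions.
\begin{itemize}
\item[(E)] $\|h(\cdot,t)\|=O(e^{-\ga_*t})$, where $\ga_*=\be_0+\bigl(\be_1+\sqrt{\be_0+\be_1^2/4}\,\bigr)^2$.
\item[(R)] $f$ is uniformly recurrent: the closure $\mathcal H$ of its time shifts, in the topology of locally uniform convergence, is compact, and the shifts of each $g\in\mathcal H$ are dense in $\mathcal H$.
\end{itemize}
Condition (R) covers autonomous, periodic and uniformly almost periodic nonlinearities.

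A solution is a nonnegative function which lies in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$ and in $L^2_{\rm loc}((0,\infty),H^1_0(\Om))$, and satisfies the equation almost everywhere. Classical solutions continuous up to $\partial\Om$ qualify, as one sees by testing with $(u-\ep)^+$. We let $\omega(u)$ be the set of locally uniform limits of $u(\cdot,t_n)$ with $t_n\to\infty$. For $x=(x_1,x')$ and $Q\subset\Om$ put
\begin{gather*}
H_\la=\{x_1=\la\},\qquad Q_\la=Q\cap\{x_1>\la\},\qquad \ell=\sup\nolimits_\Om x_1,\\
P_\la x=(2\la-x_1,x'),\qquad V_\la z=z\circ P_\la-z,\qquad \tilde z=z\circ P_0.
\end{gather*}

\begin{theorem}\label{T1}
Assume (D), (F1), (F2), (H), and either (E) or (R). Then every bounded solution $u$ of \eqref{main} satisfies
\[\lim_{t\to\infty}\|u(\cdot,t)-\tilde u(\cdot,t)\|=0.\]
Moreover, exactly one of the following holds.
\begin{itemize}
\item[(I)] Each $z\in\omega(u)\setminus\{0\}$ satisfies $z_{x_1}<0$ in $\Om_0$.
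\item[(II)] $\omega(u)\ne\{0\}$, and there is $\la\in(0,\ell)$ such that each $z\in\omega(u)$ is nonincreasing in $x_1$ in $\Om_\la$, satisfies $V_\la z\equiv0$ on a component of $\Om_\la$, and has zeros in $\Om$.
\end{itemize}
If (R) and (II) hold, then $\|u(\cdot,t)-U(\cdot,t)\|\to0$ for a bounded entire solution $U$ of the problem with $h\equiv0$, and every time period of $f$ is a period of $U$.
\end{theorem}

When $f$ does not depend on the gradient, $\ga_*=2\be_0$. This value cannot be lowered.

\begin{theorem}\label{T2}
Let $0<\ga<2\be_0$. There are an interval $\Om=(-\ell,\ell)$ and smooth bounded functions $a(t)$, $b(t)$, $h(x,t)$, with $|a|\le\be_0$ and $\|h(\cdot,t)\|=O(e^{-\ga t})$, such that \eqref{main} with $f=a(t)u+b(t)$ has a bounded positive solution with a limit profile that is not even.
\end{theorem}

For fully nonlinear equations we need enough regularity for unique continuation, as in the elliptic case \cite{P2}.

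\begin{theorem}\label{T3}
Assume (D), (H), and
\begin{itemize}
\item[(A)] there are $\varsigma<1$ and $\rho_0>0$ such that $|\Om\cap B(x,\rho)|\le\varsigma|B(x,\rho)|$ for $x\in\partial\Om$, $\rho<\rho_0$.
\end{itemize}
Let $F(t,x,u,p,q)$ be continuous, independent of $x_1$, invariant under $(p,q)\mapsto(P_0p,P_0qP_0)$, and Lipschitz in $(u,p)$ as in (F1), with $F(t,x,0,0,0)$ bounded. Suppose that $\alpha I\le F_q\le\alpha^{-1}I$ for some $\alpha>0$, and that $F_q$ is Lipschitz on the product of $\R$ with each compact set of $(x,u,p,q)$. Let $u\in C(\bar\Om\times[0,\infty))$ be a bounded nonnegative classical solution of
\[u_t=F(t,x,u,\nabla u,D^2u)+h,\qquad u|_{\partial\Om}=0,\]
with $u$, $\nabla u$, $D^2u$ bounded and Lipschitz on $K\times[1,\infty)$ for each compact $K\subset\Om$. Then the conclusions of Theorem \ref{T1} hold if $F$ satisfies (R), or if (E) holds with a suitable $\ga_*=\ga_*(\Om,\alpha,\be_0,\be_1)$.
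\end{theorem}

\begin{remark}
(a) If $f$ is autonomous, $U$ is an equilibrium with a nontrivial nodal set. So Theorem \ref{T1} contains \cite[Theorem 2.2]{FP}. It also removes two hypotheses made there: condition (A), and the finiteness of the number of components of each $\Om_\la$.

(b) We do not claim that $\ga_*$ is optimal when $\be_1>0$. Among entire solutions, our symmetry results concern only limits of time shifts of $u$.
\end{remark}

\section{Linear estimates and reflections}\label{linear}

\subsection{Linear inequalities}

We say that $w$ satisfies $(L_k)$ if $w\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$ and
\[|w_t-\Delta w|\le\be_0|w|+\be_1|\nabla w|+k(t).\]
We write $(L)$ when $k=0$. Such a function solves a linear equation with bounded coefficients, so interior estimates, maximum principles and the Harnack inequality apply \cite{L}. In particular, $\nabla w$ is continuous and $(L)$ is preserved by locally uniform limits. We use the following consequence of \cite{AV,EF}, valid also for uniformly elliptic principal parts with locally Lipschitz coefficients.
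\begin{itemize}
\item[(UC)] Let $W$ be a domain and $I$ an open interval. If $w$ satisfies $(L)$ in $W\times I$ and vanishes on $B\times I$ for a ball $B\subset W$, then $w\equiv0$ in $W\times I$.
\end{itemize}

\begin{lemma}\label{est}
Let $O\subset W\subset\Om$ be open, and let $w$ satisfy $(L_k)$ in $W\times I$. Suppose that $\|w^-(t)\|$ is locally bounded, $w^-\in L^2_{\rm loc}(I,H^1_0(W))$, and $w\ge0$ on $(\partial O\cap W)\times I$. Then $v=w^-1_O$ satisfies
\begin{gather}
\tfrac12\tfrac{d}{dt}\textstyle\int v^2+\int|\nabla v|^2\le\int(\be_0v+\be_1|\nabla v|+k)v,\label{energy}\\
\|v(t)\|\le e^{\be_0(t-s)}\bigl(\|v(s)\|+(t-s)\sup\nolimits_{(s,t)}k\bigr)\qquad(s<t),\label{growth}\\
\|v(t+1)\|\le C_0\bigl(\|v\|_{L^2(W\times(t,t+1))}+\sup\nolimits_{(t,t+1)}k\bigr).\label{smooth}
\end{gather}
If $|\{v>0\}\cap(W\times(t,t+1))|\le\ep\le1$, then
\begin{equation}\label{small}
\|v(t+1)\|\le C_1\bigl(\sqrt\ep\,\|v(t)\|+\sup\nolimits_{(t,t+1)}k\bigr).
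\end{equation}
The constants $C_0,C_1\ge1$ depend only on $\Om,\be_0,\be_1$.
\end{lemma}

\begin{proof}
For $\eta>0$, the function $(w^--\eta)^+1_O$ agrees near each point of $W\times I$ with $(w^--\eta)^+$ or with $0$. Letting $\eta\to0$, we find that $v_t\le\Delta v+\be_0v+\be_1|\nabla v|+k$ weakly in $W\times I$ and $|\nabla v|\le|\nabla w^-|$. As $0\le v\le w^-$, we have $v\in L^2_{\rm loc}(I,H^1_0(W))$. Now \eqref{energy}--\eqref{smooth} are the energy inequality, the weak maximum principle and Moser's bound \cite[Chapter VI]{L}. The last needs a cutoff in time only, so its constant does not depend on $W$. Finally, \eqref{growth} and \eqref{smooth} give \eqref{small}.
\end{proof}

Let $\la_1(D)$ be the first Dirichlet eigenvalue of $-\Delta$ in $D$. In the next lemma it is important that $\ga$ does not depend on $K$.

\begin{lemma}\label{barrier}
Let $D$ be a bounded domain, $s\ge\be_1/2$, $s^2>\la_1(D)$, and $\ga=\be_0+(s+\be_1/2)^2$. For each compact $K\subset D$ there are a domain $E$ with $K\subset E\Subset D$ and $\eta>0$ with the following property. Let $w$ satisfy $(L_k)$ in $D\times I$, let $[\tau,T]\subset I$, and let $w(\cdot,\tau)\ge a>0$ on $\bar E$. If
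\[\max\bigl\{\max\nolimits_{\partial E}w^-(\cdot,t),\,k(t)\bigr\}\le\eta ae^{-\ga(t-\tau)}\qquad(\tau\le t\le T),\]
then $w\ge\eta ae^{-\ga(t-\tau)}$ on $K\times[\tau,T]$.
\end{lemma}

\begin{proof}
Take $E$ smooth with $\la_1(E)<s^2$, and let $\varphi$ be its principal eigenfunction, with $\max\varphi=1$. The infimum of $rs^2+r\be_1^2/(4(r-1))$ over $r\in(1,2]$ is $(s+\be_1/2)^2$. Hence for some such $r$ the quadratic form in
\[(\Delta+\ga-\be_0)\varphi^r-\be_1|\nabla\varphi^r|
=\varphi^{r-2}\bigl[r(r-1)|\nabla\varphi|^2-r\be_1\varphi|\nabla\varphi|+(\ga-\be_0-r\la_1(E))\varphi^2\bigr]\]
is positive definite. By Hopf's lemma the right side has a positive lower bound in $E$. So for small $\ep$, and then small $\eta$, the function $\Psi=\varphi^r-\ep$ satisfies $\Psi\le-\eta$ on $\partial E$, $\Psi\ge\eta$ on $K$, and
$\Delta\Psi+\ga\Psi-\be_0|\Psi|-\be_1|\nabla\Psi|\ge\eta$ in $E$. The comparison principle gives $w\ge ae^{-\ga(t-\tau)}\Psi$.
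\end{proof}

\subsection{A class closed under renormalization}

After a solution is divided by a small number, the term $f(t,x,0,0)$ is no longer controlled. We therefore work with differences along \emph{chords}, that is, intersections of $\Om$ with lines parallel to the $x_1$-axis. For a function $Y$ on $\Om\times\R$ set
\[m_Y(t)=\sup\{Y(y,t)-Y(x,t):\ x,y\in\Om,\ x'=y',\ |x_1|\le|y_1|\}.\]
This is the supremum of $(V_\la Y)^-(\cdot,t)$ and $(V_\la\tilde Y)^-(\cdot,t)$ over $\Om_\la$ and over $\la\ge0$. Let $\cP$ be the class of continuous $Y$, with $Y_{x_1}$ continuous, such that
\begin{itemize}
\item $Y_{x_1}$ satisfies $(L)$ in $\Om\times\R$, and $V_\la Y$ satisfies $(L)$ in $(\Om\cap P_\la\Om)\times\R$ for all $\la\in\R$;
\item $m_Y$ is locally bounded, and $(V_\la Y)^-,(V_\la\tilde Y)^-\in L^2_{\rm loc}(\R,H^1_0(\Om_\la))$ for all $\la\ge0$.
\end{itemize}
By \eqref{growth},
\begin{equation}\label{mgrowth}
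m_Y(t)\le e^{\be_0(t-s)}m_Y(s)\qquad(s<t).
\end{equation}
We call $Y$ \emph{trivial} if $Y_{x_1}\equiv0$. Let $\cP_+$ consist of the nonnegative $Y\in\cP\cap L^2_{\rm loc}(\R,H^1_0(\Om))$ with $\nabla Y$ continuous. An element of $\cP_+$ is determined by $Y_{x_1}$. For open $Q\subset\Om$ put
\[\La_Q(Y)=\min\{\la\ge0:\ V_\mu Y\ge0\text{ in }Q_\mu\times\R\text{ for all }\mu\ge\la\},\qquad\La=\La_\Om.\]
Then $Y_{x_1}\le0$ in $Q_\la\times\R$ for $\la=\La_Q(Y)$.

Let $\cZ$ be the set of locally uniform limits of $u(\cdot,\cdot+t_n)$, $t_n\to\infty$. It is compact and invariant under time shifts, and $\omega(u)=\{Z(\cdot,0):Z\in\cZ\}$. Moreover $\cZ\subset\cP_+$. Indeed, by (F2), the difference between $u$ and any of its reflections or $x_1$-translates satisfies $(L_k)$ with $k=2\|h(\cdot,t)\|$. This gives the first condition, using difference quotients for $Z_{x_1}$. By \eqref{energy} with $w=-u$, we have $Z\in L^2_{\rm loc}(\R,H^1_0(\Om))$. Finally, $0\le z\in H^1_0(\Om)$ implies $(V_\la z)^-\in H^1_0(\Om_\la)$ for $\la\ge0$, by approximation with nonnegative test functions.

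We write $Y_n\to Y$ in $\cP$ if the $m_{Y_n}$ are locally bounded uniformly in $n$ and $\partial_{x_1}Y_n\to Y_{x_1}$ locally uniformly. Then $V_\la Y_n\to V_\la Y$ locally uniformly in $(\la,x,t)$, and $m_Y\le\liminf m_{Y_n}$.

\begin{lemma}\label{compact}
Let $Y_n\in\cP$, with $m_{Y_n}$ and $\partial_{x_1}Y_n$ locally bounded uniformly in $n$. Then a subsequence converges in $\cP$. If $m_{Y_n}(0)=1$ for all $n$, the limit is nontrivial.
\end{lemma}

\begin{proof}
By interior estimates, $\partial_{x_1}Y_n\to q$ along a subsequence. The function $Y=\int_0^{x_1}q$ belongs to $\cP$, since \eqref{energy} bounds the negative parts in $L^2_{\rm loc}(\R,H^1_0)$. If $m_{Y_n}(0)=1$, then by \eqref{smooth} there are $\la_n\ge0$ such that $(V_{\la_n}Y_n)^-$ or $(V_{\la_n}\tilde Y_n)^-$ has norm at least $1/(2C_0)$ in $L^2(\Om_{\la_n}\times(-1,0))$. By dominated convergence, $q\not\equiv0$.
\end{proof}

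\subsection{Nodal caps}

Write $\Om=\{|x_1|<\phi(x')\}$, with $\phi\ge0$ lower semicontinuous. A \emph{cap of level} $\la>0$ is a component $D$ of $\Om_\la$. Its \emph{base}, the projection $D'$ to the $x'$-space, is a component of $\{\phi>\la\}$. Two caps meet if and only if their bases do. The doubled cap
\[G(D)=\{x:\ x'\in D',\ |x_1-\la|<\phi(x')-\la\}\]
is an open subset of $\Om$. Since $D'$ is closed in $\{\phi>\la\}$,
\begin{equation}\label{closed}
\overline{G(D)}\cap\Om\cap\{x_1\ge\la\}\subset G(D).
\end{equation}
The continuity points of $\phi$ are dense. If $x'\in D'$ is one of them, every small ball $B$ centered at $(\phi(x'),x')$ satisfies $B\subset(\la,\infty)\times D'$ and $P_\la B\subset\Om$. We call $B$ a \emph{boundary ball} of $D$. The set $\Gamma=B\cap\partial\bar\Om$ contains the center of $B$, and $P_\la\Gamma\subset\Om\cap\partial\overline{G(D)}$.

A cap $D$ of level $\la$ is \emph{nodal} for $Y\in\cP$ if $V_\la Y\equiv0$ in $D\times\R$.

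\begin{lemma}\label{min}
Let $D$ be nodal for $Y$ and let $y\in\Om\cap\partial\overline{G(D)}$. For every $t$, the point $y$ minimizes $Y(\cdot,t)$ on its chord. If $Y\in\cP_+$, then $Y(y,t)=|\nabla Y(y,t)|=0$.
\end{lemma}

\begin{proof}
Let $\zeta=P_\la y$. By \eqref{closed}, $\zeta_1>\la$ and $\zeta\notin\Om$. Suppose $Y(y,t)>Y(x,t)$ with $x$ on the chord of $y$. Then $\nu=(x_1+\zeta_1)/2\in(0,\zeta_1)$, and $V_\nu Y=Y\circ P_\nu-Y\circ P_\la$ in $D$ near $\zeta$. Hence $(V_\nu Y)^-\ge c>0$ on $D\cap B$, for a small ball $B$ about $\zeta$ and all times near $t$. For almost all these times $(V_\nu Y)^-\in H^1_0(\Om_\nu)$, and so $(V_\nu Y)^-1_D\in H^1(B)$. This function takes values in $\{0\}\cup[c,\infty)$, and both alternatives occur on nonempty open sets, which is impossible. If $Y\in\cP_+$ and $Y(y,t)>0$, the same argument applies to $Y1_D$. So $Y(y,t)=0$, and the gradient vanishes because $Y\ge0$.
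\end{proof}

A \emph{remainder} for $Y$ is a set $Q=\Om\setminus\bigcup_i\overline{G(D_i)}$, where the $D_i$ are finitely many nodal caps of $Y$, possibly none. By Lemma \ref{min}, Lemma \ref{est} applies to $(V_\mu Y)^-1_{Q_\mu}$ for all $\mu\ge0$. For $\kappa\ge0$ fix $\delta(\kappa)>0$ with $C_1\sqrt{\delta(\kappa)}<e^{-\kappa}$.

\begin{lemma}\label{size}
Let $Y\in\cP$ be nontrivial, with $m_Y(t)=O(e^{\kappa|t|})$ as $t\to-\infty$.
\begin{itemize}
\item[(i)] If $\mu\ge0$, $O\subset\Om_\mu$ is open, $|O|<\delta(\kappa)$, and $V_\mu Y\ge0$ on $(\partial O\cap\Om_\mu)\times\R$, then $V_\mu Y\ge0$ in $O\times\R$.
\item[(ii)] If $D$ is a nodal cap of level $\la$ and an open set $O\subset\Om$ meets $G(D)\cap H_\la$, then $\La_O(Y)\ge\la$.
\item[(iii)] If a nodal cap $D$ meets a remainder $Q$, then $|D\cap Q|\ge\delta(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), iterate \eqref{small} from an initial time tending to $-\infty$.

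If (ii) failed, $Y_{x_1}$ would be both nonpositive and odd about $H_\la$ in a ball centered on $H_\la$, for all $t$. By (UC), $Y$ would be trivial.

For (iii), let $D$ have level $\la$ and let $x\in D\cap Q$. We claim that $(\la,x')\in Q$. Otherwise $(\la,x')\in\overline{G(D_i)}$ for some $i$. The section of this set over $x'$ is an interval centered at the level of $D_i$, and $x$ lies to the right of it. Then $x_1$ exceeds that level, so $x'\in D_i'$ and $x\in D_i$, a contradiction. Thus (ii) applies to $O=Q\cap\operatorname{int}\overline{G(D)}$. By \eqref{closed}, $O_\la=D\cap Q$. If $|D\cap Q|<\delta(\kappa)$, then $|O_{\mu}|<\delta(\kappa)$ for some $\mu\in(0,\la)$. Lemma \ref{min} and (i) then give $\La_O(Y)\le\mu$, contrary to (ii).
\end{proof}

Call a cap \emph{regular} if every nonempty open subset of its base contains a nonempty open set over which $\partial\bar\Om\cap\{x_1>0\}$ is the graph of a $C^1$ function of $x'$.

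\begin{lemma}\label{cauchy}
\begin{itemize}
\item[(i)] Every nodal cap of a nontrivial $Z\in\cP_+$ is regular.
\item[(ii)] If a regular nodal cap of $Y\in\cP$ meets a nodal cap of $\tilde Y$, then $Y=\tilde Y$.
\item[(iii)] Let $Z^1,Z^2\in\cP_+$ solve $Z_t=\Delta Z+g(t,x,Z,\nabla Z)$, where $g$ satisfies (F1), (F2). If a nodal cap of $Z^1$ meets a nodal cap of $Z^2$, then $Z^1=Z^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a boundary ball and $\Gamma=B\cap\partial\bar\Om$. If $w$ satisfies $(L)$ in $B\times\R$, then
\begin{equation}\label{cut}
w=|\nabla w|=0\text{ on }\Gamma\times\R\quad\Longrightarrow\quad w\equiv0.
\end{equation}
Indeed, $w$ and $\nabla w$ are continuous Sobolev functions vanishing on $\Gamma$, so $w1_{B\setminus\bar\Om}$ also satisfies $(L)$. It vanishes in $B\cap\Om$. Apply (UC) first to this function and then to $w$.

(i) Let $\la$ be the level, and take $B$ over a given open subset of the base. Put $W=Z\circ P_\la$ and $q=W_{x_1}$. By Lemma \ref{min}, $\nabla W=0$ on $\Gamma$. By \eqref{cut} and (UC), $\nabla q(\zeta,t)\ne0$ for some $\zeta\in\Gamma$ and some $t$. Near $\zeta$, the set $\Gamma$ lies in the $C^1$ hypersurface $\{q(\cdot,t)=0\}$. It equals this hypersurface there, since it separates the interior of $\bar\Om$ from the exterior and both accumulate at $\zeta$.

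If $q_{x_1}(\cdot,t)$ vanished on $\Gamma$ near $\zeta$, then $\Gamma$ would contain a segment through $\zeta$ parallel to the $x_1$-axis. Differentiating $\nabla W=0$ along it would give $\nabla q(\zeta,t)=0$. So a piece of $\Gamma$ is a $C^1$ graph $x_1=a(x')$. By (D), $\bar\Om=\{|x_1|\le a(x')\}$ over a small open set.

(ii) Let the two caps have levels $\la$ and $\mu$, respectively. Take a common boundary ball in which $\Gamma$ is a $C^1$ graph over $x'$. The function
\[w=\tilde Y\circ P_\mu-Y\circ P_\la=(V_{\la-\mu}Y)\circ P_\la\]
satisfies $(L)$ in $B\times\R$. For $\zeta\in\Gamma$, both $P_\la\zeta$ and $P_0P_\mu\zeta$ minimize $Y(\cdot,t)$ on the same chord. Hence $w=w_{x_1}=0$ on $\Gamma$, and so $\nabla w=0$ there. By \eqref{cut}, $w\equiv0$. Since $w=V_0Y$ in $B\cap\Om$, (UC) gives the claim.

(iii) Let the levels be $\la$ and $\mu$. By Lemma \ref{min}, \eqref{cut} applies to $Z^1\circ P_\la-Z^2\circ P_\mu$ in a common boundary ball. Now apply (UC) to $Z^1-Z^2$.
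\end{proof}

\section{Renormalized limits}\label{limits}

Let $\cF\subset\cP$ and $Y\in\cF$. Consider a set $J$ of integers and numbers $r_j>0$ such that each sequence in $J$ with $|j|\to\infty$ has a subsequence along which
\[Y^j=r_jY(\cdot,\cdot+j)\]
converges to an element of $\cF$. We call $(Y^j)_{j\in J}$ a \emph{backward sequence} if $-J$ is a subset of $\N$ of positive lower density. We call it a \emph{forward sequence} if $J$ is a subset of $\N$ of positive lower density and $r_j$ grows at most exponentially.

The family $\cF$ is \emph{tight} if there is $\kappa\ge0$ such that every $Y\in\cF$ is nontrivial, satisfies $m_Y(t)=O(e^{\kappa|t|})$ as $t\to-\infty$, and has a backward sequence. We fix one backward sequence for each $Y$. A \emph{descendant} of $Y$ is an element of $\cF$ obtained from $Y$ by passing finitely many times to a limit point of the backward sequence; $Y$ itself is included. Descendants inherit nodal caps and upper bounds on $\La_Q$, from both $Y$ and $\tilde Y$.

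In this section $\cF$ is tight and $\delta=\delta(\kappa)$. The family $\{\tilde Y:Y\in\cF\}$ is then tight as well.

\begin{lemma}\label{negative}
Let $Y_n\to Y\in\cF$ and $\mu_n\to\la>0$, with $0\le\mu_n\le\la$. Let $O\subset\Om_\la$ be open, with $V_\la Y\ge0$ in $O\times\R$. If the measure of $\{V_{\mu_n}Y_n<0\}\cap(O\times(0,1))$ does not tend to $0$, then a descendant of $Y$ has a nodal cap of level $\la$ which meets $O$.
\end{lemma}

\begin{proof}
By dominated convergence, $V_\la Y$ has a zero in $O\times(0,1)$. By the strong maximum principle, it vanishes on a component of $O$ for all $t\le0$. By (UC), it vanishes for $t\le0$ on the cap containing that component. This cap is nodal for every limit point of the backward sequence of $Y$.
\end{proof}

\begin{lemma}\label{backward}
Let $Q$ be a remainder for $Y\in\cF$ and $\la=\La_Q(Y)>0$. Then a descendant of $Y$ has a nodal cap of level $\la$ which meets $Q$.
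\end{lemma}

\begin{proof}
Choose $\mu_n\uparrow\la$ with $v_n=(V_{\mu_n}Y)^-1_{Q_{\mu_n}}\not\equiv0$. Let $\theta>0$ be less than the lower density of $-J$, and choose $\ep>0$ with $\rho:=e^{\be_0+\kappa}(C_1\sqrt\ep)^\theta<1$. Suppose that for some $n$,
\[|\{v_n>0\}\cap(\Om\times(j,j+1))|\le\ep\]
for all but finitely many $j\in J$. Iterating \eqref{growth} and \eqref{small} from time $-i$ gives $\|v_n(t)\|\le C(t)\rho^i$ for all large $i$. So $v_n\equiv0$, a contradiction. Hence for each $n$ the inequality fails for some $j_n\in J$ with $j_n<-n$. Since $|Q_{\mu_n}\setminus Q_\la|\to0$, Lemma \ref{negative} applies to a subsequence of $Y^{j_n}$, with $O=Q_\la$.
\end{proof}

\begin{lemma}\label{even}
If $Y\in\cF$ has a regular nodal cap $A$, then $Y$ has a descendant which is even in $x_1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{backward} repeatedly in the reflected family, starting from $\tilde Y$ and $Q=\Om$. At each step pass to the descendant and remove $\overline{G(D)}$ from $Q$, where $D$ is the new nodal cap. By Lemma \ref{size}(iii), each step lowers $|Q|$ by at least $\delta$. So we end with a descendant $W$ of $Y$ and nodal caps $D_i$ of $\tilde W$ whose remainder $Q$ satisfies $\La_Q(\tilde W)=0$.

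If some $D_i$ meets $A$, then $W$ is even by Lemma \ref{cauchy}(ii). Otherwise $Q$ contains all chords over $A'$. On these chords $W(y,t)\le W(x,t)$ whenever $y_1\le-|x_1|$. Let $\la$ be the level of $A$, take a boundary ball of $A$ in which $\Gamma$ is a $C^1$ graph, and let $x$ range over $P_\la\Gamma$. By Lemma \ref{min}, $W(\cdot,t)$ is constant on the part $y_1\le-|x_1|$ of the chord of $x$. So $W_{x_1}$ vanishes on a fixed open set for all $t$. By (UC), $W$ is trivial, a contradiction.
\end{proof}

Next we show that, forward in time, the hyperplane moves past all caps which are not nodal. There may be infinitely many of them, and the small ones are handled by compactness.

\begin{lemma}\label{forward}
Let $Z\in\cF$ have a forward sequence $(Z^j)_{j\in J}$, and let $\la>0$, $\La(Z)\le\la$. Let $Q$ be the remainder defined by all nodal caps of $Z$ of level $\la$. Then every limit point $Y\in\cF$ of $(Z^j)$ satisfies $\La_Q(Y)<\la$.
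\end{lemma}

\begin{proof}
By Lemma \ref{size}(iii), these nodal caps are finite in number. The set $Q_\la$ is the union of the other caps of level $\la$. Let $D_1,\dots,D_n$ be those of measure at least $\delta$, and let $R$ be the union of the rest. By the strong maximum principle, there is an integer $\tau$ such that $V_\la Z(\cdot,\tau)>0$ in each $D_i$.

Take $\ga$ so large that Lemma \ref{barrier} applies to each $D_i$ and $r_je^{-\ga j}\to0$. Let $\theta>0$ be less than the lower density of $J$, and choose $\ep>0$ with $e^{\be_0}(C_1\sqrt{3\ep})^\theta\le e^{-\ga}$. Choose compact $K_i\subset D_i$ with $\sum|D_i\setminus K_i|<\ep$. Let $E_i$, $\eta_i$ be given by Lemma \ref{barrier}.

There are $a>0$, $j_0$ and $\mu_0\in(0,\la)$ such that for all $\mu\in[\mu_0,\la]$ we have $|\Om_\mu\setminus\Om_\la|<\ep$, $V_\mu Z(\cdot,\tau)\ge a$ on each $\bar E_i$, and
\[|\{V_\mu Z<0\}\cap(R\times(j,j+1))|<\ep\qquad(j\in J,\ j\ge j_0).\]
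The first two properties follow from continuity. If the third could not be achieved, Lemma \ref{negative} would give an element of $\cF$ with a nodal cap contained in $R$. This contradicts Lemma \ref{size}(iii).

Let $v=(V_\mu Z)^-1_{Q_\mu}$, and let $T\in(\tau,\infty]$ be maximal such that $V_\mu Z>0$ on $\bigcup K_i\times[\tau,T)$. For $j\in J$ with $\max(j_0,\tau)\le j\le T-1$, we can use \eqref{small} on $(j,j+1)$ with $3\ep$ in place of $\ep$. Using \eqref{growth} elsewhere, we get
\begin{equation}\label{decay}
\|v(t)\|\le Ce^{-\ga(t-\tau)}\|v(\tau)\|\qquad(\tau\le t\le T),
\end{equation}
with $C$ independent of $\mu$ and $T$. By \eqref{smooth} and dominated convergence, $\|v(\tau)\|\to0$ as $\mu\uparrow\la$. Increase $\mu_0$ so that $C\|v(\tau)\|\le a\eta_i$ for all $i$. If $T$ were finite, Lemma \ref{barrier} would give $V_\mu Z(\cdot,T)>0$ on $\bigcup K_i$, contrary to maximality. So \eqref{decay} holds for all $t\ge\tau$, and $r_j\|v(t+j)\|\to0$ for each $t$. Thus $\La_Q(Y)\le\mu_0$.
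\end{proof}

The following lemma is the core of the proof of Theorem \ref{T1}.

\begin{lemma}\label{key}
Suppose $\La(Y)\ge\la>0$ for all $Y\in\cF$. Let $Z\in\cF\cap\cP_+$ have a forward sequence and satisfy $\La(Z)\le\la$, $\La(\tilde Z)\le\la$. Then $Z$ is even in $x_1$ and has a nodal cap of level $\la$.
\end{lemma}

\begin{proof}
If $Z$ had no nodal cap of level $\la$, Lemma \ref{forward} would give $Y\in\cF$ with $\La(Y)<\la$. So there is such a cap $A$, and it is regular by Lemma \ref{cauchy}(i). By Lemma \ref{cauchy}(ii), it suffices to show that $A$ is nodal for $\tilde Z$.

Suppose it is not, and apply Lemma \ref{forward} to $\tilde Z$. The corresponding remainder $Q$ contains $G(A)$. We obtain $Y\in\cF$ for which $A$ is nodal and $\La_Q(\tilde Y)<\la$. By Lemma \ref{even}, $Y$ has an even descendant $W$. Then $A$ is nodal for $W$ and $\La_Q(W)=\La_Q(\tilde W)<\la$. This contradicts Lemma \ref{size}(ii).
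\end{proof}

Backward and forward sequences will come from a version of Pliss's lemma \cite{Pl}.

\begin{lemma}\label{pliss}
Let $0\le\kappa<\kappa'$. Let $n:\mathbb Z\to[0,\infty)$ be not identically zero, with $n(j+1)\le e^{\be_0}n(j)$ and $n(j)=O(e^{\kappa|j|})$ as $j\to-\infty$. Then
\[J=\{j:\ n(j)>0,\ n(i)\le e^{\kappa'(j-i)}n(j)\text{ for all }i\le j\}\]
has positive lower density in $-\N$. If $n(j)\ge ce^{-\kappa j}$ for some $c>0$ and all large $j$, then $J$ also has positive lower density in $\N$.
\end{lemma}

\begin{proof}
The sequence $a_j=\max_{i\le j}(\log n(i)+\kappa'i)$ is finite and nondecreasing. We have $a_j-a_{j-1}\le\be_0+\kappa'$, and $a_j=a_{j-1}$ unless $j\in J$. For large $j$, $a_{-j}\le C-(\kappa'-\kappa)j$, and in the second case $a_j\ge(\kappa'-\kappa)j-C$. Both claims follow by counting the increments.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

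Replacing $u,h$ by $\tilde u,\tilde h$ if necessary, we may assume
\[\la:=\sup_{Z\in\cZ}\La(Z)\ge\sup_{Z\in\cZ}\La(\tilde Z).\]
By Lemma \ref{size}(i), $\la<\ell$. If $\la=0$, each $Z\in\cZ$ is even and $Z_{x_1}\le0$ in the connected set $\Om_0$. The strong maximum principle then gives (I). If $\la>0$, we shall prove that
\begin{equation}\label{goal}
\text{every nontrivial $Z\in\cZ$ is even and has a nodal cap of level $\la$.}
\end{equation}
Together with Lemma \ref{min}, this gives (II). The two alternatives clearly exclude each other. In both cases $V_0u(\cdot,t)\to0$ locally uniformly, and \eqref{smooth} for $\pm V_0u$ makes the convergence uniform. From now on $\la>0$.

\subsection{Exponentially small perturbations}

Assume (E). Call a cap $D$ of level $\mu$ \emph{bad} if $V_\mu Z$ is negative somewhere in $D\times\R$ for some $Z\in\cZ$.

\begin{lemma}\label{trap}
For each bad cap $D$ of level $\mu$ there are a domain $E\Subset D$ and $M>0$ such that all $Y\in\cZ$ satisfy
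\begin{equation}\label{star}
\min_{\bar E}V_\mu Y(\cdot,t)\le M\|(V_\mu Y)^-\|_{L^2(D\times(t-1,t))}\qquad(t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the positive root of $s^2=\be_1s+\be_0$, so that $\ga_*=\be_0+(s+\be_1/2)^2$. If $\la_1(D)>s^2$, then \eqref{energy} makes the $L^2(D)$ norm of $(V_\mu Z)^-$ decay exponentially on all of $\R$. Being bounded, it vanishes. Thus $\la_1(D)\le s^2$ for every bad cap. By continuity, $D$ contains a bad cap of slightly higher level, so strict domain monotonicity gives $\la_1(D)<s^2$. Hence Lemma \ref{barrier} applies with $\ga=\ga_*$. Choose a compact $K\subset D$ with $C_1|D\setminus K|^{1/2}\le e^{-\ga_*}/2$, and let $E$, $\eta$ be given by that lemma.

Suppose \eqref{star} fails for a given $M$. Put $w=V_\mu u$, $v=w^-1_D$ and $k=2\|h(\cdot,t)\|$. There are $a>0$ and arbitrarily large $\tau$ such that
\[w(\cdot,\tau)\ge a\text{ on }\bar E,\qquad\|v\|_{L^2(D\times(\tau-1,\tau))}\le a/M.\]
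By (E), we can fix such a $\tau$ with $k(t)\le(a/M)e^{-\ga_*(t-\tau)}$ for $t\ge\tau-1$. Let $T$ be maximal such that $w>0$ on $K\times[\tau,T)$. Estimate $\|v(\tau)\|$ by \eqref{smooth}, iterate \eqref{small}, and use \eqref{growth} at intermediate times. This gives
\[\|v(t)\|\le C(a/M)e^{-\ga_*(t-\tau)}\qquad(\tau\le t\le T),\]
with $C\ge1$ independent of $M,a,\tau,T$. If $M\ge C/\eta$, Lemma \ref{barrier} forces $T=\infty$. Then $\|v(t)\|\to0$, which is impossible because $D$ is bad.
\end{proof}

The same lemma for $\tilde u$ gives inequalities \eqref{star} for $\tilde Y$, on the caps which are bad for $\tilde u$. Let $\cP^*$ be the set of $Y\in\cP$ satisfying both families of inequalities, with the same $E$ and $M$. It contains $\cZ$ and is closed under time shifts, positive multiples and convergence in $\cP$.

\begin{lemma}\label{control}
For each compact $K\subset\Om$ there is $C_K$ such that
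\[\max_K|Y_{x_1}(\cdot,t)|\le C_K\,m_Y(t-2)\qquad(Y\in\cP^*,\ t\in\R).\]
\end{lemma}

\begin{proof}
Take $Z\in\cZ$ with $\La(Z)>0$. Either $Z$ is not even, or it is even and $Z_{x_1}>0$ somewhere in $\Om_0\times\R$. In both cases one of $V_\mu Z$, $V_\mu\tilde Z$ is negative at a fixed point $(x^0,t^0)\in\Om_0\times\R$ for all small $\mu>0$. The assertion is invariant under reflection, so assume it is $V_\mu Z$. The caps $D^\mu\ni x^0$ of level $\mu$ are then bad. As $\mu\downarrow0$, their bases exhaust the connected set $\{\phi>0\}$.

Let $S\subset\Om$ be a compact neighborhood of $K$ which is symmetric and convex in $x_1$. Fix a small $\mu<\frac12\dist(S,\partial\Om)$ such that the base of $D^\mu$ contains the projection of $S$. Put $m=e^{3\be_0}m_Y(t-2)$, so that $m_Y\le m$ on $[t-2,t+1]$. On this time interval $V_\mu Y+m$ is nonnegative in $D^\mu$ and satisfies $(L_k)$ with $k=\be_0m$. The Harnack inequality and \eqref{star} at time $t+1$ give $V_\mu Y\le Cm$ on each compact subset of $D^\mu$, for times in $[t-1,t]$.

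Fix such a time and $x\in S$, and display only the first variable of $Y$. Let $2(n-1)\mu\le|x_1|<2n\mu$. For $1\le i\le n$, the points $(2i\mu,x')$ lie in a fixed compact subset of $D^\mu$, and
\[Y(2(i-1)\mu)-Y(2i\mu)\le m+Y(-2(i-1)\mu)-Y(2i\mu)=m+V_\mu Y(2i\mu)\le Cm.\]
Summing gives $Y(0)-Y(2n\mu)\le Cm$. Also $Y(2n\mu)-m\le Y(x_1)\le Y(0)+m$. So $Y$ oscillates by at most $Cm$ on each chord of $S$. For $x\in K$, apply the interior gradient estimate to $V_\nu Y$ with $\nu=x_1$, noting that $\partial_{x_1}V_\nu Y(x,t)=-2Y_{x_1}(x,t)$.
\end{proof}

Fix a ball $B\subset\Om_\la$, and a rate $\ga_1$ for which Lemma \ref{barrier} applies to $B$. Let $\cF$ consist of the nontrivial $Y\in\cP^*$ such that $m_Y(t)=O(e^{\kappa|t|})$ as $t\to-\infty$ for some $\kappa\in[0,\ga_1+2)$. We check the hypotheses of Lemma \ref{key}.

\emph{The family $\cF$ is tight.} Let $Y\in\cF$. By Lemma \ref{control} and \eqref{mgrowth}, Lemma \ref{pliss} applies to $n=m_Y$, with $\kappa'\in(\kappa,\ga_1+2)$. For $j\in J$ put $r_j=1/m_Y(j)$. Then
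\[m_{Y^j}(0)=1,\qquad m_{Y^j}(t)\le Ce^{\kappa'|t|}\ \ (t\le0),\qquad m_{Y^j}(t)\le e^{\be_0t}\ \ (t\ge0).\]
By Lemmas \ref{control} and \ref{compact}, every sequence of the $Y^j$ has a limit point in $\cF$.

\emph{Each nontrivial $Z\in\cZ$ has a forward sequence.} Clearly $Z\in\cF$. In $B\times\R$ the function $-Z_{x_1}$ is nonnegative, and by (UC) it is not identically zero. So it is positive in $B$ at some time. Lemmas \ref{barrier} and \ref{control} give $m_Z(t)\ge ce^{-\ga_1t}$ for large $t$. Now repeat the previous paragraph with $\kappa=\ga_1$, $\kappa'=\ga_1+1$ and positive $j$.

\emph{Each $Y\in\cF$ satisfies $\La(Y)\ge\la$.} Otherwise, by the definition of $\la$, there is a bad cap $D$ of level $\mu>\La(Y)$. Then $V_\mu Y\ge0$ in $D\times\R$, and by \eqref{star} it has a zero in $D$ at every time. So $D$ is nodal for $Y$, which contradicts Lemma \ref{size}(ii).

Lemma \ref{key} now yields \eqref{goal}.

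\subsection{Recurrent nonlinearities}

Assume (R). Let $X$ be the set of locally uniform limits of time shifts of the pair $(u,f)$ as the shift tends to $\infty$. It is compact, connected and invariant, and it projects onto $\cZ$. If $(Z,g)\in X$, then $Z_t=\Delta Z+g(t,x,Z,\nabla Z)$.

\emph{Step 1: $0\notin\cZ$.} Suppose $0\in\cZ$. Then $g(t,x,0,0)\equiv0$ for one $g\in\mathcal H$, hence for all, and each $Z\in\cZ$ satisfies $(L)$. Let $\cF$ consist of the nonzero $Y\in\cP_+$ which satisfy $(L)$ and for which $\|Y(t)\|$ is locally bounded and $O(e^{\kappa|t|})$ as $t\to-\infty$, for some $\kappa\in[0,1)$. By \eqref{growth} for $w=-Y$ and the strong maximum principle, each $Y\in\cF$ is positive in $\Om\times\R$.

Apply Lemma \ref{pliss} to $n(j)=\|Y(j)\|$ with $\kappa'\in(\kappa,1)$, and put $r_j=1/n(j)$. By interior estimates and \eqref{energy}, the $Y^j$ have limit points in $\cP_+$. These are nonzero by \eqref{smooth}, so they belong to $\cF$. Thus $\cF$ is tight. By Lemma \ref{min} its elements have no nodal caps, so $\La=0$ on $\cF$ by Lemma \ref{backward}. Since $\cZ\setminus\{0\}\subset\cF$, this contradicts $\la>0$.

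Consequently $\cF=\cZ$ is tight, with $\kappa=0$. The integer shifts, with $r_j=1$, serve as backward and forward sequences.

\emph{Step 2: $\La$ takes finitely many values on $\cZ$.} For a cap $A$, let $X_A$ be the set of $(Z,g)\in X$ such that $A$ is nodal for $Z$. It is compact and invariant. If nonempty, it projects onto $\mathcal H$ by (R), and injectively by Lemma \ref{cauchy}(iii). So it is a minimal set. The same lemma shows that nonempty sets $X_A$, $X_D$ coincide if $A$ meets $D$.

For each positive value $\sigma$ of $\La$ on $\cZ$, Lemma \ref{backward} gives $Z_\sigma\in\cZ$ with $\La(Z_\sigma)\le\sigma$ and a nodal cap $A^\sigma$ of level $\sigma$. If $\sigma<\sigma'$ and $A^\sigma$ met $A^{\sigma'}$, then $A^{\sigma'}$ would be nodal for $Z_\sigma$, contrary to Lemma \ref{size}(ii). So these caps are disjoint. Each has measure at least $\delta(0)$, which proves the claim.

\emph{Step 3: $\La=\la$ on $\cZ$.} We use the usual exit argument for limit sets. The set $\cZ_<=\{Z\in\cZ:\La(Z)<\la\}$ is invariant. It is closed by Step 2 and the lower semicontinuity of $\La$. Let $\cZ_=$ be the set of $Z\in\cZ$ with a nodal cap of level $\la$. It is nonempty by Step 2 and disjoint from $\cZ_<$. It is closed because only finitely many caps of level $\la$ have measure at least $\delta(0)$.

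Suppose $\cZ_<\ne\emptyset$, and let $2\ep$ be its distance from $\cZ_=$ in a metric of locally uniform convergence. Redefine $u$ as $u(\cdot,1)$ for $t<1$, and put $\rho(s)=\dist(u(\cdot,\cdot+s),\cZ_<)$. There are $s_n<t_n$, tending to $\infty$, with $\rho(s_n)\to0$, $\rho(t_n)=\ep$ and $\rho\le\ep$ on $[s_n,t_n]$. By invariance, $t_n-s_n\to\infty$. A limit point $Z$ of $u(\cdot,\cdot+t_n)$ thus has $\La(Z)=\la$, while all its backward shifts, and hence all its descendants, lie within $\ep$ of $\cZ_<$. But Lemma \ref{backward} provides a descendant in $\cZ_=$. So $\cZ_<=\emptyset$, and Lemma \ref{key} yields \eqref{goal}.

\emph{Step 4: convergence.} By \eqref{goal}, $X$ is a finite union of minimal sets $X_A$. Being connected, it equals one of them. So for each $g\in\mathcal H$ there is exactly one $Z$ with $(Z,g)\in X$. Let $U$ correspond to $f$. By uniqueness, $U$ has every time period of $f$. Along any sequence $t_n\to\infty$ for which the shifts of $f$ converge, the shifts of $u$ and of $U$ have the same limit. Hence $u(\cdot,t)-U(\cdot,t)\to0$ locally uniformly, and uniformly by \eqref{smooth} for $\pm(u-U)$. \qed

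\section{Proof of Theorem \ref{T2}}\label{pf2}

Let $n\ge4$ be an integer not divisible by $3$. Put $\be=n^2+1$ and $\bar\ga=\be+(n-3)^2$. We construct an example on $(-\pi,\pi)$ with $|a|\le\be$, for any rate $\ga\in(0,\bar\ga)$. Since $\bar\ga/\be\to2$ as $n\to\infty$, parabolic scaling then gives the theorem.

\emph{A positive solution for all times.} For integers $k$ and nonintegers $\nu>0$ let
\[\xi_k(x)=1-(-1)^k\cos kx,\qquad\chi_\nu(x)=\frac{\cos\nu x-\cos\nu\pi}{\sin\nu\pi}.\]
These even functions vanish at $\pm\pi$, and $\xi_k\ge0$, $\chi_\nu'(\pi)=-\nu$. The interior zeros of $\xi_k$ are $\pi-2\pi i/k$, $0<i<k$. At these points
\[\chi_{k+\theta}=\frac{2\sin(\theta\pi i/k)\,\sin(\theta\pi(k-i)/k)}{\sin\theta\pi},\]
which is positive for $\theta=1/2$ and for $\theta=-1-1/k$. Put $p=n-5/2$ and $q=n-1-1/n$, so that $n-3<p<n-2<q<n$. Then $\chi_p>0$ at the interior zeros of $\xi_{n-3}$, and $\chi_q>0$ at those of $\xi_n$. The two sets of zeros are disjoint, as $n$ and $n-3$ are coprime. With $e_\nu=e^{-\nu^2t}$, define
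\[W_0=e_n\xi_n+e_{n-3}\xi_{n-3}+\ep(e_p\chi_p+e_q\chi_q),\qquad W=W_0+\ep^2e_{n-2}\sin((n-2)x).\]
We claim that there is $c>0$ such that for all small $\ep>0$,
\begin{equation}\label{W}
W_0\ge c\,\ep\,(e_p+e_q)(\pi-|x|)\qquad(|x|\le\pi,\ t\in\R).
\end{equation}
This is clear near $\pm\pi$. Near an interior zero of $\xi_n$ we have $W_0\ge c(e_{n-3}+\ep e_q)-C\ep e_p$. Since $e_p=e_{n-3}^{\vartheta}e_q^{1-\vartheta}$ for some $\vartheta\in(0,1)$, we have $\ep e_p\le\ep^\vartheta(e_{n-3}+\ep e_q)$, and \eqref{W} follows there. Near an interior zero of $\xi_{n-3}$, use likewise $\ep e_q\le\ep^{\vartheta'}(e_n+\ep e_p)$ with some $\vartheta'\in(0,1)$. Elsewhere $\xi_n$ and $\xi_{n-3}$ have a positive lower bound, and $e_p,e_q\le e_n+e_{n-3}$. This proves \eqref{W}.

As $e_{n-2}\le e_p+e_q$ and $|\sin((n-2)x)|\le n(\pi-|x|)$, we can fix $\ep$ so that $W>0$ in $(-\pi,\pi)\times\R$. The function $W(\cdot,0)$ is not even. Also $W_t-W_{xx}=g(t)$ depends on $t$ only, and $|W|+|g|\le C(e_n+e_{n-3})$.

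\emph{Gluing.} Choose $-1=s_1<t_1<s_2<t_2<\cdots$, with gaps at least $2$, such that
\[t_k-s_k\ge\ga s_k,\qquad\bar\ga(s_k-t_{k-1})\ge\ga s_k\qquad(k\ge2).\]
Take a smooth $a$ with $|a|\le\be$, equal to $\be$ on $[s_k+1,t_k]$ and to $-\be$ on $[t_k+1,s_{k+1}]$. Put
\[(U_k,b_k)=\exp\Bigl(\int_{t_k}^ta\Bigr)\bigl(W(x,t-t_k),\,g(t-t_k)\bigr).\]
Then $\partial_tU_k=\partial_x^2U_k+aU_k+b_k$. Moreover, $|U_k|+|b_k|$ is at most $Ce^{-(t_k-t)}$ on $[s_k,t_k]$, and at most $Ce^{-\bar\ga(t-t_k)}$ on $[t_k,s_{k+1}+1]$.

Let $\theta_k(t)$ be a smooth partition of unity on $[0,\infty)$, with $\theta_k$ supported in $[s_k,s_{k+1}+1]$ and $|\theta_k'|\le C$. Set
\[u=\sum\theta_kU_k,\qquad b=\sum\theta_kb_k,\qquad h=\sum\theta_k'U_k.\]
Then $u$ is a bounded positive solution of \eqref{main}, and $b$ is bounded. For $t>0$, the function $h$ vanishes outside the intervals $[s_k,s_k+1]$, $k\ge2$, and on them $|h|\le Ce^{-\ga s_k}$. Finally, $u(\cdot,t_k)=W(\cdot,0)$ for all $k$. \qed

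\section{Proof of Theorem \ref{T3}}\label{pf3}

We change two definitions and supply the steps which relied on the Laplacian or on \eqref{energy}.

\emph{The linear inequality.} In $(L_k)$ replace $\Delta w$ by $a_{ij}w_{x_ix_j}$, where the matrix may depend on $w$ and $\alpha I\le(a_{ij})\le\alpha^{-1}I$. Whenever $B(x,2d)$ lies in the spatial domain of $w$, we require the $a_{ij}$ to have Lipschitz constant at most $L(d)$ in space and time over $B(x,d)$. The coefficients which occur are averages of $F_q$, or of its limits under time shifts. By our hypotheses one function $L$ therefore serves for all differences used above (for $t\ge1$ in the case of $u$), and for $Z$ itself in Step 1. The new condition $(L)$ is preserved by positive multiples, time shifts and locally uniform limits. Interior estimates, maximum principles, the Harnack inequality \cite[Chapter VII]{L} and (UC) remain valid.

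\emph{The boundary condition.} Replace membership in $L^2_{\rm loc}(I,H^1_0(W))$ everywhere by continuity of the extension by zero outside $W$. Then $v$ in Lemma \ref{est} is a viscosity subsolution in $\R^N$ of
\[v_t=\mathcal M^+(D^2v)+\be_0v+\be_1|\nabla v|+\sup k,\]
where $\mathcal M^\pm$ are the Pucci operators and the supremum is over the time interval considered. So \eqref{growth} is the maximum principle, \eqref{smooth} is the local maximum principle \cite{W}, and \eqref{small} follows as before. By (A) and the weak Harnack inequality, the standard boundary estimate
\[v(x,t)\le C\dist(x,\partial\Om)^{\vartheta}\sup\nolimits_{(t-1,t)}(\|v\|+k)\]
holds for some $\vartheta>0$. It also applies to $u$ and to nonnegative solutions of $(L)$ vanishing on $\partial\Om$. It replaces \eqref{energy} in showing that the boundary conditions pass to limits. Lemma \ref{min} is now immediate, because the function bounded below on $D\cap B$ in its proof must tend to zero at $\zeta$.

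\emph{The barrier.} Suppose $D$ contains a ball of radius $\rho$. In Lemma \ref{barrier} let $E$ contain the concentric ball of radius $\rho/2$. Let $\varphi>0$ be the principal Dirichlet eigenfunction of $-\mathcal M^-(D^2\varphi)=\sigma\varphi$ in $E$. It belongs to $C^2(E)\cap C^1(\bar E)$, and $\sigma$ is at most the eigenvalue $\sigma_\rho$ of the smaller ball \cite{BEQ}. Since
\[\mathcal M^-(D^2\varphi^2)\ge2\alpha|\nabla\varphi|^2-2\sigma\varphi^2,\]
the proof works with $r=2$ for every $\ga>\be_0+2\sigma_\rho+\be_1^2/(2\alpha)$.

\emph{The rate.} Bad caps have measure at least $\delta(0)$ by Lemma \ref{size}(i). Choose $\rho$ so small that, for every $\mu$, the points of $\Om$ within distance $\rho$ of $\partial\Om\cup H_\mu$ form a set of measure less than $\delta(0)$. Every bad cap then contains a ball of radius $\rho$. So Lemma \ref{barrier} applies to all bad caps with one rate $\ga_*$, which is all that the proof of Lemma \ref{trap} requires.

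The remaining arguments of Sections \ref{linear}--\ref{pf1} use only these facts and apply without change. \qed

\end{document}
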